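# Edge-transitive colorings of complete graphs with a transitive color group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grech and Kisielewicz determined the edge-colored complete graphs whose automorphism group is transitive on each color and whose colors can be permuted arbitrarily. We weaken each of these two hypotheses and still obtain a complete list up to isomorphism. First, we assume only that the colors are permuted transitively. There are then three infinite families and exactly fourteen further colorings, and we compute the color group of each. This settles the one-dimensional affine case, which the classification of Li, Lim and Praeger leaves in implicit form. Second, we keep full color symmetry but assume only that the stabilizer of each color is transitive on that color. There are still at most five colors, but the list is longer.

## 1. Introduction

A *coloring* $\mathcal G$ is a partition of the edges of a complete graph on $n$ vertices into $k\ge2$ nonempty classes, called *colors*. Isomorphisms may rename colors. Let $\mathrm{Ext}(\mathcal G)$ be the group of vertex permutations preserving the partition, and let $\mathrm{Aut}(\mathcal G)$ be the subgroup fixing every color. The *color group* is $\mathrm{Ext}(\mathcal G)/\mathrm{Aut}(\mathcal G)\le S_k$. We call $\mathcal G$

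- *edge-transitive* if $\mathrm{Aut}(\mathcal G)$ is transitive on each color;
- *weakly edge-transitive* if the stabilizer of each color in $\mathrm{Ext}(\mathcal G)$ is transitive on that color;
- *color-transitive* if the color group is transitive;
- *color-symmetric* if the color group is $S_k$.

### Previous results

Peisert [13] determined the edge-transitive color-symmetric colorings with $k=2$. Grech and Kisielewicz [3, 4] did so for all $k$, partly by computer. They proved that $k\le5$, and found two examples with five colors, one with four, and an infinite family together with two exceptions with three.

For edge-transitive color-transitive colorings, the best result we know is that of Li, Lim and Praeger [10]; see also Lim's thesis [12, §1.3]. Outside the one-dimensional affine case, they determine the possible groups and the graphs formed by a single color, partly using Magma. In the one-dimensional case they give arithmetic conditions on the parameters of a pair of groups, and two families of examples, but no explicit classification.

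Sibley [14] gave a general classification of colorings with $\mathrm{Ext}(\mathcal G)$ doubly transitive. As [4] points out, general classifications of this kind do not by themselves decide which color-symmetric colorings exist.

### The examples

Let $V$ be a vector space of order $q=p^r$, with $p$ prime, and put $V^\#=V\setminus\{0\}$. A partition of $V^\#$ into sets closed under negation defines a coloring: the color of $\{v,v'\}$ is the part containing $v-v'$. Let $\omega$ be a primitive element of $\mathbb F_q$.

- The **rainbow** coloring $R_n$, for $n\ge3$, gives every edge its own color.
- The **cyclotomic** coloring $C(q,k)$ has as parts the cosets of $D=\langle\omega^k\rangle$. Here $k\mid q-1$ and $-1\in D$. If $D$ is the multiplicative group of a subfield, we call it a *direction coloring*.
- The **twisted** coloring $T(q,k)$ is defined when $p\equiv3\pmod4$, $r$ is even, and $k=2h$ divides $p^{r_0}-1$, where $r_0$ is the largest odd divisor of $r$. Thus $h$ is odd. The color of $\omega^x$ is $(x\bmod h,\ \lfloor x/2\rfloor\bmod2)$.
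- The coloring $B(q)$ is defined when $p\equiv5\pmod6$ and $r$ is even. The color of $\omega^x$ is $\lfloor x/2\rfloor\bmod3$.

In the last two cases the parts are closed under negation because $8h$, respectively $12$, divides $q-1$. Changing $\omega$ changes these partitions at most by a field multiplication. The colorings $C(q,2)$ and $T(q,2)$ are the Paley and Peisert graphs. The twisted colorings with $k\mid p-1$ come from [10, 12].

We also need some linear groups. In $GL_2(p)$, with $p$ odd, let $Z$ be the group of scalars and $Y$ its largest subgroup of odd order. Let $Q$ be a quaternion subgroup of order 8 and $M$ its normalizer, so that $M/Z\cong S_4$. Put $L=M'\cong SL_2(3)$. For $p=7,23$, put $O=M\cap SL_2(p)$, a group of order 48. Finally, $I$ denotes a subgroup $SL_2(5)$ of $SL_2(s)$, and $E$ denotes the extraspecial subgroup $2^{1+4}_-$ of $GL_4(3)$.

The fourteen **sporadic** colorings are given in the table. In the first row the colors are orbits on edges. In the other rows they are given by orbits on $V^\#$.

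| $n$ | group defining the colors | $k$ | color group |
|---|---|---|---|
| $28$ | $PSL_2(8)$ | $3$ | $\mathbb Z_3$ |
| $5^2$ | $Q$ | $3$ | $S_3$ |
| $11^2$ | $Q,\ L,\ YQ$ | $15,\ 5,\ 3$ | $\mathbb Z_5\times S_3,\ \mathbb Z_5,\ S_3$ |
| $23^2$ | $Q,\ L,\ O,\ YQ,\ YL$ | $66,\ 22,\ 11,\ 6,\ 2$ | $\mathbb Z_{11}\times S_3,\ \mathbb Z_{22},\ \mathbb Z_{11},\ S_3,\ \mathbb Z_2$ |
| $19^2,\ 29^2,\ 59^2$ | $I$ | $3,\ 7,\ 29$ | $\mathbb Z_k$ |
| $3^4$ | $E$ | $5$ | $S_5$ |

### New results

Let $\Lambda_p(k)$ be the group of permutations $x\mapsto p^jx+e$ of $\mathbb Z_k$.

**Theorem A.** *Up to isomorphism, and without repetitions, the edge-transitive color-transitive colorings are the $R_n$, the $C(q,k)$, the $T(q,k)$ with $q>9$, and the fourteen sporadic colorings. Their color groups are as follows.*

1. *For $R_n$, it is $S_n$ acting on pairs.*
2. *For $C(q,k)$, put $F=\mathbb F_p[D]$ and $a=[\mathbb F_q:F]$. The color group is $\Lambda_p(k)$ if $a=1$, and $\Gamma L_a(F)/D$ if $a\ge2$.*
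3. *For $T(q,k)$, it is $\Lambda_p(k)$, except that for $T(49,6)$ it is $\mathbb Z_3\times S_3$.*
4. *For the sporadic colorings, it is given in the table.*

The main new step is Proposition 3: *one-dimensional groups give only cyclotomic and twisted colorings*. The twisted family must be enlarged beyond $k\mid p-1$ for this to hold, as $T(3^6,26)$ shows.

The groups defining the sporadic colorings already occur in [10, 12]. We treat them again, by hand, because we need whole colorings and their full groups. A single color does not determine these. For instance, the colors of the sporadic coloring on 25 vertices are generalized Paley graphs [12], yet the coloring is not cyclotomic.

The theorem of [4] is the case of Theorem A in which the color group is $S_k$, apart from the trivial example $R_3$, which [4] omits. Section 5 also lists the colorings with a primitive or doubly transitive color group.

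For the second theorem, let $M$ act through $M/Z\cong S_4$ on $\Omega_4=\{1,2,3,4\}$ and on the set $\Omega_3$ of partitions of $\Omega_4$ into two pairs. Put $M_0=O$ if $p=7$, and $M_0=M$ otherwise. For $p\in\{3,5,7,11,23\}$, an **octahedral** $k$-coloring is one given by the fibers of an $M_0$-equivariant map $(\mathbb F_p^2)^\#\to\Omega_k$.

**Theorem B.** *A weakly edge-transitive color-symmetric coloring has at most five colors. Up to isomorphism, and without repetitions, these colorings are the following.*

- *$k=5$: the one-factorization of $K_6$, the coloring $C(16,5)$, and the sporadic coloring on $3^4$ vertices.*
- *$k=4$: $C(9,4)$ and eight octahedral colorings, two on $7^2$, two on $11^2$ and four on $23^2$ vertices.*
- *$k=3$: $R_3$; the $C(q,3)$ with $p\equiv2\pmod 3$; the $B(q)$; and five octahedral colorings, one on $7^2$, one on $11^2$ and three on $23^2$ vertices.*
- *$k=2$: the $C(q,2)$, the $T(q,2)$ with $q>9$, and the sporadic 2-coloring on $23^2$ vertices.*

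Like the earlier work, the proofs use the classification of doubly transitive groups. They use no machine computation and no result of [3, 4, 10, 12, 13, 14].

## 2. Reduction to linear groups

We use four standard facts.

**(F1)** (See [1].) A group transitive on the 2-subsets of a set of size at least 3 is primitive and has a unique minimal normal subgroup $U$. Either $U$ is elementary abelian and regular, or $U$ is nonabelian simple and the group is 2-transitive. In the second case $U$ is itself 2-transitive, except for $U=PSL_2(8)$ in $P\Gamma L_2(8)$ of degree 28. For $k\ge5$, the faithful 2-transitive actions of $S_k$ have degree $k$, except for $S_5\cong PGL_2(5)$ on 6 points and $S_6$ on 10 points.

**(F2)** (Huppert [7], Hering [5]; see [11, Appendix 1].) Let $H\le GL(V)=GL_r(p)$ be transitive on $V^\#$. Up to conjugacy, either

- **(H1)** $H\le\Gamma L_1(q)$,

or $H$ has a normal subgroup $X$ of one of the following kinds.

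- **(H2)** $X$ is quasisimple and transitive on $V^\#$. It is $SL_a(s)$, $Sp_a(s)'$ or $G_2(s)'$ ($s$ even) on its natural module, or $A_7$ on $\mathbb F_2^4$, or $SL_2(13)$ on $\mathbb F_3^6$.
- **(H3)** $X=Q$ and $q=p^2$ with $p\in\{3,5,7,11,23\}$. Moreover $HZ/Z$ contains $A_4$.
- **(H4)** $X=I$ and $V=\mathbb F_s^2$ with $s\in\{9,11,19,29,59\}$.
- **(H5)** $X=E$ and $q=3^4$.

**(F3)** (Kantor [9].) If $H\le GL(V)$ contains a Singer cycle, then $GL_b(K)\le H\le\Gamma L_b(K)$ for some field $K\subseteq\mathrm{End}(V)$, where $b=\dim_KV$.

**(F4)** (Dickson; see [8, II.8].) For an odd prime $p$, a subgroup of $PGL_2(p)$ not containing $PSL_2(p)$ is metacyclic or isomorphic to $A_4$, $S_4$ or $A_5$. The subgroup $Q$ is unique up to conjugacy in $GL_2(p)$, and $M/Z\cong S_4$ lies in $PSL_2(p)$ exactly when $p\equiv\pm1\pmod8$. In (H4), the subgroup $I$ is unique up to conjugacy in $GL_2(s)$.

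Let $\mathcal P$ be a partition of $V^\#$ into $k\ge2$ sets closed under negation. Write $H(\mathcal P)$ for its stabilizer in $GL(V)$, and $N(\mathcal P)$ for the subgroup fixing every part. Thus $-1\in N(\mathcal P)$. Call $\mathcal P$ *transitive* if $H(\mathcal P)$ is transitive on $V^\#$. Call two partitions *equivalent* if a linear isomorphism carries one to the other.

Under the hypotheses of either theorem, $\mathrm{Ext}(\mathcal G)$ is transitive on edges.

**Lemma 1.**

(a) *Suppose that $\mathrm{Ext}(\mathcal G)$ is transitive on edges and $\mathrm{Aut}(\mathcal G)\ne1$. Then $\mathcal G$ is the sporadic coloring on 28 vertices or comes from a transitive partition. The coloring on 28 vertices has three colors and color group $\mathbb Z_3$.*

(b) *The coloring given by a transitive partition $\mathcal P$ has $\mathrm{Ext}=V\rtimes H(\mathcal P)$ and $\mathrm{Aut}=V\rtimes N(\mathcal P)$. It is edge-transitive exactly when the parts are the orbits of $N(\mathcal P)$. Two such colorings are isomorphic exactly when their partitions are equivalent.*

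*Proof.* (a) The minimal normal subgroup $U$ of $\mathrm{Ext}(\mathcal G)$ lies in $\mathrm{Aut}(\mathcal G)$. Since $k\ge2$, it is not 2-transitive. If $U$ is abelian, identifying the vertices with $U$ gives a transitive partition.

Otherwise $\mathrm{Ext}(\mathcal G)=P\Gamma L_2(8)$ and $n=28$. Here $U$ has index 3, and $\binom{28}2=378$ does not divide $|U|=504$. So $U$ has three orbits on edges, permuted cyclically, and these must be the colors. Conversely, these three orbits form a coloring to which the argument applies. As 28 is not a prime power, its color group is $\mathbb Z_3$.

(b) By the proof of (a), $U$ is regular of order $q$. Regard $V$ as the translation group. Then $UV$ is a normal $p$-subgroup of the primitive group $U(V\rtimes H(\mathcal P))$, so its center is transitive. A group centralizing a transitive group is semiregular. Hence $|UV|=q$ and $U=V$.

It follows that all isomorphisms between such colorings are affine. Finally, an affine map taking $\{0,v\}$ to $\{0,v'\}$ has linear part taking $v$ to $\pm v'$, and $-1\in N(\mathcal P)$. ∎

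**Lemma 2.** *In cases (H2)–(H5), let $N\trianglelefteq H$ with $-1\in N$ and $X\not\le N$. Then $N$ lies in the multiplicative group of the field $\mathrm{End}_X(V)$.*

This field has order at most $\sqrt q$, since $X$ is irreducible and nonabelian. It is $\mathbb F_p$ in (H3), $\mathbb F_s$ in (H4), and $\mathbb F_3$ in (H5).

*Proof.* In (H2) and (H4), $X$ is quasisimple, so $[N,X]\le N\cap X\le Z(X)$. The three subgroups lemma gives $[N,X]=1$.

In (H3), suppose $N\not\le Z$. Then $NZ/Z$ contains $QZ/Z$, so $N$ contains some $zx$ with $z\in Z$ and $x\in Q$ noncentral. Choose $y\in H$ inducing an automorphism of order 3 on $Q$. Then $[zx,y]=[x,y]$ is a noncentral element of $Q$ lying in $N$. Its conjugates under $\langle y\rangle$ generate $Q$, a contradiction.

In (H5), $H$ has an element of order 5. The centralizer of $E$ is $\{\pm1\}$, so this element acts nontrivially, hence irreducibly, on the Frattini quotient $E/\{\pm1\}\cong\mathbb F_2^4$. Therefore $[N,E]\le N\cap E=\{\pm1\}$. An automorphism of $E$ that is trivial on $E/\{\pm1\}$ is inner. So $N\le E$, and $N=\{\pm1\}$. ∎

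## 3. One-dimensional groups

Identify $\omega^x\in\mathbb F_q^*$ with $x\in\mathbb Z_{q-1}$. Then $\Gamma L_1(q)$ consists of the maps $x\mapsto p^jx+e$. Write $\tau_e$ for $x\mapsto x+e$. Both $\langle\tau_1\rangle$ and $\Gamma L_1(q)/\langle\tau_1\rangle$ are cyclic. So, as in Foulser [2], every subgroup has the form
$$H=\langle\tau_c,g\rangle,\qquad H\cap\langle\tau_1\rangle=\langle\tau_c\rangle,\qquad c\mid q-1,\qquad g(x)=wx+b,$$
where $w$ is a power of $p$.

If $H$ is transitive, then $g$ acts as a single cycle modulo every divisor of $c$. In particular it has no fixed point modulo a prime $\ell\mid c$, and it is not an involution modulo 4 if $4\mid c$. Hence
$$\ell\mid c\ \Longrightarrow\ \ell\mid w-1\text{ and }\ell\nmid b;\qquad\qquad 4\mid c\ \Longrightarrow\ 4\mid w-1.\tag{1}$$

**Proposition 3.** *Let $H\le\Gamma L_1(q)$ be transitive, and let $N\trianglelefteq H$ be intransitive with $-1\in N$. Then the orbit partition of $N$ is equivalent to some $C(q,k)$ or $T(q,k)$.*

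*Proof.* Write $N=\langle\tau_d,\nu\rangle$, where $N\cap\langle\tau_1\rangle=\langle\tau_d\rangle$, $d\mid q-1$, and $\nu(x)=ux+e$ with $u=p^t$. The orbits of $N$ are the preimages of the cycles of $\nu$ on $\mathbb Z_d$.

We have $[H,N]\le N\cap\langle\tau_1\rangle$, so $\nu$ commutes with $\tau_c$ and $g$ modulo $d$. This says
$$(u-1)c\equiv0,\qquad (u-1)b\equiv(w-1)e\pmod d.\tag{2}$$

Let $\ell^m$ be a prime power exactly dividing $d$, and put $\ell^j=\gcd(e,\ell^m)$.

*Claim. The cycles of $\nu$ on $\mathbb Z_{\ell^m}$ are the residue classes modulo $\ell^j$, unless $\ell^m=4$, $u\equiv3\pmod4$ and $e$ is odd.*

This is clear if $u\equiv1\pmod{\ell^m}$, so assume otherwise. The first congruence in (2) gives $\ell\mid c$. By (1), $\ell\nmid b$ and $\ell\mid w-1$. The second congruence in (2) then gives $j+1<m$ and $\ell^{j+1}\mid u-1$.

Thus $\nu$ preserves each class modulo $\ell^j$. Write the elements of one such class as $x_0+\ell^jy$. Then $\nu$ acts on $y\in\mathbb Z_{\ell^{m-j}}$ by
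$$y\mapsto uy+f,\qquad f=\frac{(u-1)x_0+e}{\ell^j},\qquad \ell\nmid f.$$
The $i$th iterate sends $0$ to $f(u^i-1)/(u-1)$. Unless $\ell=2$ and $u\equiv3\pmod4$, this number has the same $\ell$-adic valuation as $i$, so the map is a single cycle. (This is the full-period criterion of Hull and Dobell [6].)

Suppose that $\ell=2$ and $u\equiv3\pmod4$. Since $m\ge2$, (2) gives $(w-1)e\equiv2\pmod4$. So $e$ is odd and $w\equiv3\pmod4$. By (1), $c\equiv2\pmod4$. Then $(u-1)c\equiv4\pmod8$, and (2) forces $m=2$. This proves the claim.

In all cases the cycles on $\mathbb Z_{\ell^m}$ have length a power of $\ell$. By the Chinese remainder theorem, the cycles on $\mathbb Z_d$ are therefore the products of the cycles on its primary components. If the exception does not occur, they are the cosets of a subgroup, and the partition is cyclotomic.

If the exception occurs, the cycles modulo 4 are $\{0,1\},\{2,3\}$ or $\{3,0\},\{1,2\}$. Applying $\tau_1$ to the partition if necessary, we may assume the former. On the odd part of $\mathbb Z_d$, the cycles are the classes modulo some odd $h$.

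It remains to check the parameters. From $p^t\equiv3\pmod4$ and $4\mid q-1$ we get that $p\equiv3\pmod4$, $t$ is odd and $r$ is even. Since $\nu$ is trivial modulo $h$, the number $h$ divides
$$\gcd(p^t-1,p^r-1)=p^{\gcd(t,r)}-1,$$
which divides $p^{r_0}-1$. The partition is thus $T(q,2h)$. ∎

**Proposition 4.** *Suppose a transitive group $H\le\Gamma L_1(q)$ preserves a partition into three parts and induces $S_3$ on them. Then $p\equiv2\pmod3$, $r$ is even, and the partition is equivalent to $C(q,3)$ or $B(q)$.*

*Proof.* The image of $\langle\tau_c\rangle$ in $S_3$ is cyclic and normal with cyclic quotient. So it is $A_3$, and $g$ induces a transposition. Hence $3c\mid q-1$, and the relation $g\tau_cg^{-1}=\tau_c^{\,w}$ gives $w\equiv2\pmod3$. Thus $p\equiv2\pmod3$ and $r$ is even. By (1), $3\nmid c$.

Both $\tau_{3c}$ and $g^2$ fix every part. On $\mathbb Z_{3c}=\mathbb Z_3\times\mathbb Z_c$, the map $g^2$ is trivial on the first factor. On the second factor it is transitive if $c$ is odd, and its cycles are the parity classes if $c$ is even.

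If $c$ is odd, the parts are therefore the classes modulo 3. If $c$ is even, then $p$ is odd and the parts are unions of classes modulo 6. Since $c\equiv\pm2\pmod 6$, the map $\tau_2$ permutes the parts cyclically. So modulo 6 they are the sets $\{x,x+j\}$ with $x$ even, for one fixed $j\in\{1,3,5\}$. The value $j=3$ gives $C(q,3)$. The other two give $B(q)$ and its image under $\tau_1$. ∎

We now check that the families have the required properties. The parts of $C(q,k)$ are the orbits of $D$, and $\Gamma L_1(q)$ induces $\Lambda_p(k)$ on them.

For $p$ odd and $r$ even, put
$$H_1=\{x\mapsto p^jx+e:\ e\equiv j\pmod2\}.$$
This is a transitive subgroup of index 2 in $\Gamma L_1(q)$, generated by $\tau_2$ and $x\mapsto px+1$. It preserves $T(q,k)$ and $B(q)$, whereas $\tau_1$ preserves neither.

On the parts of $B(q)$, the group $H_1$ induces $S_3$. On the set $\mathbb Z_h\times\mathbb Z_2$ of colors of $T(q,2h)$, the map $x\mapsto p^jx+e$ in $H_1$ acts by $(y,z)\mapsto(p^jy+e,\ z+\lfloor e/2\rfloor)$. So $H_1$ induces $\Lambda_p(2h)$.

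Finally, $T(q,2h)$ is edge-transitive, because its parts are the orbits of
$$\langle\tau_{4h},\ x\mapsto p^{r_0}x+e\rangle,\qquad e\equiv1\pmod4,\quad e\equiv0\pmod h.\tag{3}$$

Next we find the full stabilizers of these partitions.

**Lemma 5.** *With $F$ and $a$ as in Theorem A, $H(C(q,k))=\Gamma L_a(F)$. In particular, this group is $\Gamma L_1(q)$ if a part spans $V$ or has more than $\sqrt q-1$ elements.*

*Proof.* The group $H=H(C(q,k))$ contains $\Gamma L_a(F)$, which normalizes $D$. Take $K$ and $b$ as in (F3). Then $\omega^r$ centralizes $K$. The order of $\omega^r$ is at least $(q-1)/r>\sqrt q-1$, so it generates the field $\mathbb F_q$. This field is its own centralizer in $\mathrm{End}(V)$, so $K\subseteq\mathbb F_q$.

If $b\ge2$, the stabilizer of the vector $1$ in $GL_b(K)$ preserves the part $D$ and is transitive on $\mathbb F_q\setminus K$. Since $|\mathbb F_q\setminus K|\ge q/2>|D|$, we get $D\subseteq K$. This also holds if $b=1$. Hence $F\subseteq K$, and $H\le\Gamma L_b(K)\le\Gamma L_a(F)$. ∎

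**Lemma 6.** *Let $q>9$ be odd. The only conjugate of $\Gamma L_1(q)$ in $GL(V)$ containing $\omega^2$ is $\Gamma L_1(q)$ itself.*

*Proof.* Suppose an element of $\Gamma L_1(q)$ has field automorphism of order $t>1$, and put $s=q^{1/t}$. Its $t$th power is multiplication by a norm to $\mathbb F_s$. So its order divides $t(s-1)$, which is less than $(q-1)/2$ because $1+s+\dots+s^{t-1}>2t$.

Hence $\omega^2$ lies in the field of order $q$ that defines the given conjugate. Since $\mathbb F_p[\omega^2]=\mathbb F_q$, the two fields coincide, and so do their normalizers. ∎

**Lemma 7.** *Neither $B(q)$ nor $T(q,k)$ with $q>9$ is equivalent to a cyclotomic partition. If $q\notin\{9,49,81\}$, then $H(T(q,k))=H_1$.*

*Proof.* In both families the parts have at least $\sqrt q+1$ elements. If such a partition were equivalent to a cyclotomic one, Lemmas 5 and 6 would show that its stabilizer is $\Gamma L_1(q)$. But $\tau_1$ does not preserve it.

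Now apply (F2) to $H=H(T(q,k))\ge H_1$, where $q\notin\{9,49,81\}$. In case (H2), Lemma 2 shows that the parts, which are the orbits of $N(T(q,k))$, have fewer than $\sqrt q$ elements. This is false. Case (H5) does not arise.

In cases (H3) and (H4) we have $q=p^2$ with $p\ge11$, and $HZ/Z$ lies in $S_4$ or $A_5$ by (F4). But $\omega^2$ has order $(p+1)/2\ge6$ modulo $Z$.

So (H1) holds. Lemma 6 gives $H\le\Gamma L_1(q)$, and since $\tau_1\notin H$ we get $H=H_1$. ∎

Both $T(9,2)$ and $C(9,2)$ split the four lines of $\mathbb F_3^2$ into two pairs. They are equivalent, since $PGL_2(3)\cong S_4$.

## 4. The exceptional groups

A nonidentity element of $SL_2(p)$ fixing a nonzero vector has order $p$. So subgroups of $SL_2(p)$ of order prime to $p$ are semiregular on $V^\#$. The same is true of $Z$.

**Lemma 8.** *For $p=5,7,11,23$, put $W=L,\ O,\ YL,\ M$, respectively.*

(a) *If $p\ne5$, then $M/Q\cong Y\times S_3$. If $p=7$ or $23$, then $M=Y\times O$.*

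(b) *$W$ is regular on $V^\#$, and every group $H$ of type (H3) contains $W$.*

(c) *For $v\ne0$, the stabilizer $M_v$ embeds in $M/Z\cong S_4$. Its image is generated by a 4-cycle, a 3-cycle, a transposition or the identity, respectively.*

*Proof.* (a) For $p\equiv3\pmod4$, the group $GL_2(p)$ is the direct product of $Y$ and the group of matrices of determinant $\pm1$. So $M=Y\times M_1$ with $M_1/\{\pm1\}\cong S_4$. By (F4), $M_1=O$ for $p=7,23$.

(b) By semiregularity, the orbit lengths of $W$ are divisible by $24$, $48$, $5\cdot24$ and $11\cdot48$, respectively. In each case this number equals $|W|=p^2-1$.

For $p=5,11$, the group $W/Q$ is a normal Hall subgroup of $M/Q$ whose order divides $|H/Q|$, so $W\le H$. For $p=23$, we have $|H|\ge|M|$. For $p=7$, the order of $H$ is divisible by 16, so $H/Q$ projects onto $S_3$. Cubing elements that project to transpositions shows that $H/Q\ge O/Q$.

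(c) The stabilizer has order $24/(p+1)$ and meets $Z$ trivially. The determinant embeds it in $\mathbb F_p^*$, so it is cyclic. For $p=11$, it meets $W$, the preimage of $A_4$, trivially. ∎

**Lemma 9.** *Let $p\ge5$, and let $\mathcal P$ be a transitive partition of $(\mathbb F_p^2)^\#$ with a part that spans $V$. If $H(\mathcal P)Z/Z$ contains a subgroup $S_4$ or $A_5$, then it equals that subgroup.*

*Proof.* Otherwise it contains $PSL_2(p)$ by (F4), and taking commutators gives $SL_2(p)\le H(\mathcal P)$. A part containing two independent vectors is invariant under their stabilizers in $SL_2(p)$. These generate $SL_2(p)$, which is transitive on $V^\#$. This contradicts $k\ge2$. ∎

We shall use the following principle several times. If a group $G$ is transitive on a set containing $v$, then the equivariant maps from that set to a $G$-set $\Omega$ correspond bijectively to the fixed points of $G_v$ in $\Omega$.

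**Lemma 10.** *Let $V=\mathbb F_3^4$.*

(a) *$E$ has five orbits on $V^\#$. They form a transitive partition with color group $S_5$.*

(b) *The orbit partition of $I\le SL_2(9)$ is equivalent to $T(81,2)$.*

(c) *Every $I$-invariant partition into five parts on which $I$ induces $A_5$ is equivalent to the partition in (a).*

*Proof.* (a) The group $E$ has ten noncentral involutions $\pm\gamma_1,\dots,\pm\gamma_5$. The $\gamma_i$ anticommute pairwise, their product is $\pm1$, and these relations define $E$.

Each of the ten involutions is conjugate to its negative, so it has a 2-dimensional fixed space. No two of them fix a common nonzero vector. Hence the ten spaces partition the 80 nonzero vectors, and all vector stabilizers in $E$ have order 2. So $E$ has five orbits of length 16, the $i$th consisting of the eigenvectors of $\gamma_i$.

For $\sigma\in S_5$, the assignment $\gamma_i\mapsto\mathrm{sgn}(\sigma)\gamma_{\sigma(i)}$ preserves the relations and so defines an automorphism of $E$. Now $V$ is the unique faithful irreducible $\mathbb F_3E$-module, and it is absolutely irreducible. So these automorphisms are induced by a group $J\le GL(V)$ with $J/\{\pm1\}\cong S_5$. This group permutes the five orbits as $S_5$, proving (a).

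Put $\gamma=\gamma_1+\dots+\gamma_5$. Then $\gamma^2=5=-1$, so $\mathbb F_3[\gamma]$ is a field $\mathbb F_9$ normalized by $J$. The preimage of $A_5$ in $J$ centralizes this field. Its derived subgroup lies in $SL_2(9)$ and has even order, so it contains $-1$. Hence this preimage is perfect and isomorphic to $SL_2(5)$. By (F4) we may take it to be $I$.

Vector stabilizers in $SL_2(9)$ are 3-groups. Each of the ten subgroups of order 3 in $I$ fixes one $\mathbb F_9$-line pointwise. These lines are distinct, since $9\nmid|I|$, so they are all ten lines. Thus $|I_v|=3$ for all $v\ne0$, and $I$ has two orbits of length 40. Also, $J$ permutes the ten lines as $S_5$ permutes pairs.

(b) Let $H$ be generated by $\mathbb F_9^*$ and the preimage in $J$ of $AGL_1(5)\le S_5$. Since $AGL_1(5)$ is transitive on pairs, $H$ is transitive on $V^\#$. It has a normal subgroup of order 5, which is irreducible on $V$. So $H$ lies in a conjugate of $\Gamma L_1(81)$.

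The group $H$ permutes the two $I$-orbits, and the kernel of this action is transitive on each. By Proposition 3, the partition is equivalent to $C(81,2)$ or $T(81,2)$. Lemma 5 excludes the first, since $I$ is insoluble.

(c) Such a partition consists of the fibers of an $I$-equivariant map $f:V^\#\to\{1,\dots,5\}$. Since $I$ has two orbits and a 3-cycle has two fixed points, there are four such maps. The cyclic group $\mathbb F_9^*/\{\pm1\}$ of order 4 acts on them by precomposition.

Given $v\ne0$, the normalizer of $I_v$ in $I$ contains an element $t$ of order 4 that interchanges the two fixed points of $I_v$. It preserves the line $\mathbb F_9v$, so $tv=\pm\gamma v$. Hence $f(\gamma v)=tf(v)\ne f(v)$.

So the involution of $\mathbb F_9^*/\{\pm1\}$ fixes none of the four maps, and this group permutes them transitively. The resulting partitions are therefore equivalent, and the partition in (a) is one of them. ∎

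## 5. Proof of Theorem A

**Existence and color groups.** The rainbow colorings are clear, and Lemma 1 handles $n=28$. For the other colorings, the color group is $H(\mathcal P)/N(\mathcal P)$.

For $C(q,k)$ we apply Lemma 5. When $a\ge2$, a semilinear map fixing every $F$-line is a scalar, so $N(\mathcal P)=D$. For $T(q,k)$ we apply Lemma 7. This leaves $T(49,2)$ and $T(81,2)$, where there is nothing to prove, and $T(49,6)$, treated below.

For $p=5,7,11,23$, the groups $Q,L,O,YQ,YL$, where defined, are irreducible normal subgroups of the transitive group $M$. When such a subgroup is intransitive, Lemma 9 shows that its orbit partition has stabilizer $M$. The group $Q$ has $(p^2-1)/8=3,6,15,66$ orbits, respectively. Lemma 8 now gives the following.

- For $p=5$, the normal 2-subgroup $QZ$ fixes each of the three $Q$-orbits, and the color group is $M/QZ\cong S_3$.
- For $p=11$, the group $M/Q\cong\mathbb Z_5\times S_3$ acts on the $Q$-orbits with stabilizer generated by a transposition. This is the product action on $5\times3$ points, which gives the entries in the table.
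- For $p=23$, the group $M$ is regular, so the color groups are its quotients by the listed subgroups.
- For $p=7$, the stabilizer of a $Q$-orbit in $M/Q\cong\mathbb Z_3\times S_3$ has order 3. It is neither of the two normal subgroups of order 3, since $YQ$ and $L$ are semiregular. So $M/Q$ acts faithfully on the six orbits.

For $T(49,6)$, the group (3) is $\langle\tau_{12},\ x\mapsto7x+9\rangle$, which is quaternion of order 8. Also $Y=\langle\tau_{16}\rangle$. Hence $T(49,6)$ and $T(49,2)$ are the orbit partitions of $Q$ and $YQ$. In particular, $T(49,6)$ has color group $\mathbb Z_3\times S_3$.

For $p=19,29,59$, the group $I$ has $(p^2-1)/120=3,7,29$ orbits. The orbit lengths of $IZ$ are divisible by $\mathrm{lcm}(120,p-1)=p^2-1$, so $IZ$ is transitive. By Lemma 9 it is the full stabilizer of the partition, and the color group is cyclic. Lemma 10(a) gives the last row of the table.

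**Completeness.** Let $\mathcal G$ be edge-transitive and color-transitive. If $\mathrm{Aut}(\mathcal G)=1$, it is rainbow. By Lemma 1 we may otherwise assume that it comes from a transitive partition $\mathcal P$ whose parts are the orbits of $N=N(\mathcal P)\trianglelefteq H=H(\mathcal P)$.

Apply (F2). Proposition 3 settles (H1). In the other cases, if $X\not\le N$, then by Lemma 2 the group $N$ consists of scalars from a field over which $V$ is a vector space. Identifying $V$ with $\mathbb F_q$ over that field shows that $\mathcal P$ is cyclotomic.

So assume $X\le N$. Then $X$ is intransitive, which excludes (H2), (H3) with $p=3$, and (H4) with $s=11$.

If $X$ has a prime number of orbits, these orbits are the parts. This covers (H5), the rest of (H4), and (H3) with $p=5$. We obtain sporadic colorings or, by Lemma 10(b), $T(81,2)$. Three cases remain, and in each $H\ge W$ by Lemma 8.

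- Let $p=7$. The group $O/Q\cong S_3$ is regular on the six $Q$-orbits. If $|N/Q|$ were even, $N/Q$ would contain an involution of $O/Q$, hence all of $O/Q$, and $N$ would be transitive. So each part consists of one or three $Q$-orbits. The regular action of $S_3$ has just one system of blocks of size 3. We obtain $T(49,6)$ and $T(49,2)$.
- Let $p=11$. The group $YL/Q\cong\mathbb Z_{15}$ is regular on the $Q$-orbits. Its block systems are the orbit partitions of its subgroups. We obtain the orbits of $Q$, $L$ or $YQ$.
- Let $p=23$. Here $H=M$, and $N/Q$ is a proper normal subgroup of $\mathbb Z_{11}\times S_3$. So $N$ is one of $Q,L,O,YQ,YL$.

**No repetitions.** Only the rainbow colorings have trivial automorphism group. Within each other family, and within the table, the pair $(n,k)$ determines the coloring. Lemma 7 separates the twisted colorings from the cyclotomic ones.

A sporadic partition has parts spanning $V$ and a stabilizer that is not metacyclic. By Lemma 5 it is not cyclotomic. By Lemma 7 it is not twisted if $q\ne81$. For $q=81$ it has an odd number of parts, so again it is not twisted. ∎

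**Corollary.** *An edge-transitive coloring has a primitive color group exactly when it is $R_n$ with $n\ne4$, a direction coloring, or a coloring from Theorem A with $k$ prime. For $k\ge3$, the color group is 2-transitive exactly for:*

- *$R_3$ and the direction colorings;*
- *$C(q,k)$ with $k$ prime and $p$ a primitive root modulo $k$;*
- *the sporadic colorings with $(n,k)=(5^2,3)$, $(11^2,3)$ or $(3^4,5)$.*

*Proof.* The action of $S_n$ on pairs is primitive exactly when $n\ne4$, and 2-transitive exactly when $n=3$.

For $C(q,k)$ with $a\ge2$, the parts inside one $F$-line form a block. So primitivity forces $D=F^*$, and then the color group is the 2-transitive group $P\Gamma L_a(F)$.

The group $\Lambda_p(k)$ is primitive exactly when $k$ is prime. It is 2-transitive exactly when, in addition, $p$ is a primitive root modulo $k$.

The remaining color groups of composite degree are soluble and have degree 6, 15, 22 or 66. These are not prime powers, so the groups are imprimitive. The remaining groups of prime degree are read from the table. ∎

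Now $P\Gamma L_a(F)$ is the full symmetric group only for $a=2$ and $|F|\le4$, and $\Lambda_p(k)=S_k$ requires $k\le3$. This recovers the theorem of [4]. In particular, the three colorings $C(3^4,5)$, $C(7^4,5)$ and $C(2^8,5)$, excluded there by computer, have color group of order 20.

## 6. Proof of Theorem B

If $k=2$, the stabilizer of a color is $\mathrm{Aut}(\mathcal G)$, and Theorem A applies. So let $k\ge3$. All colors have the same size, so $k\mid\binom n2$.

**Trivial automorphism group.** Suppose $\mathrm{Aut}(\mathcal G)=1$. Then $\mathrm{Ext}(\mathcal G)\cong S_k$ is primitive on the vertices. If $k=3$, then $n=3$ and $\mathcal G=R_3$. If $k=4$, then $n=4$, but $4\nmid6$.

For $k\ge5$ we use (F1). If $n=k$, the group is primitive on edges, which forces $k=\binom k2$, a contradiction. The case $(k,n)=(6,10)$ fails because $6\nmid45$. If $(k,n)=(5,6)$, an edge stabilizer has order 8 and fixes exactly one of five points, so there is exactly one coloring. It is the one-factorization of $K_6$, on whose five factors $PGL_2(5)$ acts as $S_5$.

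**Nontrivial automorphism group.** By Lemma 1, the coloring comes from a transitive partition $\mathcal P$. Put $H=H(\mathcal P)$ and $N=N(\mathcal P)$. Then $H/N\cong S_k$ and $k\mid q-1$. Since $S_k$ has trivial center, $N$ contains the center of $H$. We go through (F2).

*Case (H1).* The group $S_k$ is metacyclic, so $k=3$. Proposition 4 gives $C(q,3)$ with $p\equiv2\pmod3$, or $B(q)$. By Section 3, both satisfy the hypotheses and they are inequivalent.

*Case (H2).* Since $X$ is transitive, $X\not\le N$. So $X/Z(X)\cong A_k$ with $k\ge5$. The possible triples $(X,k,q)$ are
$$(SL_2(4),5,16),\quad(SL_2(5),5,25),\quad(SL_2(9),6,81),$$
$$(Sp_4(2)',6,16),\quad(A_7,7,16),\quad(SL_4(2),8,16).$$
Only the first has $k\mid q-1$. There a vector stabilizer in $X$ has order 4 and fixes exactly one of five points. So the partition is unique, and it is $C(16,5)$.

*Case (H4).* If $s$ is prime, then $H\le IZ$ by (F4). This would make $S_k$ a quotient of $A_5$, which is impossible. If $s=9$, then $I\not\le N$, because $I$ has only two orbits. So $k=5$ and $I$ induces $A_5$ on the parts. Lemma 10(c) gives the sporadic coloring on $3^4$ vertices.

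*Case (H5).* If $E\le N$, we obtain the same sporadic coloring. Otherwise $N=\{\pm1\}$ by Lemma 2. Then $S_k$ has a normal subgroup of order 16, which is impossible.

*Case (H3).* Here $S_k$ is a quotient of $HZ/Z$, which is $A_4$ or $S_4$. Hence $HZ=M$, $k\in\{3,4\}$, and $H$ acts on the parts as it does on $\Omega_k$.

We have $H\ge M_0$. For $p=3$ this holds because $Z\le Q$. For $p=7,11,23$ it follows from $HZ=M$ and Lemma 8(b). For $p=5$, Lemma 8 shows that $H\ge L$ and that $M/L$ is cyclic of order 4. Since $H\not\le LZ$, we get $H=M$.

So the coloring is octahedral. Conversely, every octahedral coloring satisfies the hypotheses, since $M_0$ is transitive on $V^\#$ and induces $S_k$ on $\Omega_k$.

It remains to count these colorings. Distinct equivariant maps give distinct partitions, because $S_k$ has trivial center. For $p=3$, a vector stabilizer in $M=GL_2(3)$ is isomorphic to $S_3$. It fixes one point of $\Omega_4$ and none of $\Omega_3$, so we obtain only $C(9,4)$.

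Let $p\ge5$. The parts have more than $p-1$ elements, so Lemma 9 gives $H(\mathcal P)Z=M$ for every octahedral partition $\mathcal P$. An equivalence between two such partitions therefore normalizes $M$. It then normalizes $Q$, the Sylow 2-subgroup of $M'$, and so lies in $M$.

For $p\ne7$, the group $M$ fixes every octahedral partition. So the number of isomorphism classes is the number of fixed points of $M_v$ in $\Omega_k$, which Lemma 8(c) provides.

For $p=7$, the group $O$ is regular, so there are $k$ equivariant maps. The isomorphism classes are the orbits of $Y\cong\mathbb Z_3$ on these maps. The maps fixed by $Y$ are the $M$-equivariant ones. By Lemma 8(c), there are none for $k=3$ and one for $k=4$.

The numbers of isomorphism classes are therefore as follows.

| | $p=5$ | $p=7$ | $p=11$ | $p=23$ |
|---|---|---|---|---|
| $k=3$ | 1 | 1 | 1 | 3 |
| $k=4$ | 0 | 2 | 2 | 4 |

Finally, we compare these colorings with the infinite families. None is cyclotomic, by Lemma 5. For $p=7$, the coloring $B(p^2)$ is not defined. For $p=11,23$, the stabilizer of $B(p^2)$ contains $\omega^2$, whose order modulo $Z$ is $(p+1)/2>4$. So $B(p^2)$ is not octahedral.

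For $p=5$, take the preimage in $M$ of a subgroup $S_3\le S_4$. It has order 24 and meets $M_v$ trivially, so it is transitive. It normalizes an irreducible subgroup of order 3, so it lies in a conjugate of $\Gamma L_1(25)$. It also induces $S_3$ on $\Omega_3$. By Proposition 4, the octahedral 3-coloring on 25 vertices is $B(25)$.

This gives exactly the list in Theorem B. ∎
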